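\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title[Exact speeds for sequences with bounded gaps]{\bf On the exact speeds of trigonometric sums and discrepancies for sequences with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner and Fukuyama showed that for integer sequences with $n_{k+1}-n_k\in\{1,2\}$ every constant can occur in the law of the iterated logarithm, both for sums $\sum f(n_kx)$ and for the discrepancy of $(\langle n_kx\rangle)_{k\ge1}$. We determine which normalizations $\Psi(N)$ can take the place of $\sqrt{N\log\log N}$, assuming only that $\Psi(N)/\log N$ is non-decreasing. For the sums, with all functions $f$ of bounded variation at once, it is necessary and sufficient that $\sum 1/(N\Psi(N))<\infty$ and $\sum\Psi(N)^{-2}=\infty$. For the discrepancy the second condition becomes $\sum(\log\log N)^2\Psi(N)^{-2}=\infty$. For cosine sums, and for cosine series with coefficients $\pm1$, the limsup can be any non-negative even measurable function of $x$.
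\end{abstract}

\maketitle

\section{Introduction and statement of results}

When the integers $n_k$ grow geometrically, the functions $\cos2\pi n_kx$ imitate independent random variables. They obey the central limit theorem and the law of the iterated logarithm (LIL), and Philipp~\cite{ph} proved a bounded LIL for the star-discrepancy
$$
D_N^*(x)=\sup_{0\le a\le1}\left|\frac1N\sum_{k=1}^N\mathbf 1_{[0,a]}(\langle n_kx\rangle)-a\right|,
$$
where $\langle\cdot\rangle$ is the fractional part. Random constructions going back to Salem and Zygmund~\cite{sz} produce slowly growing sequences with similar behavior; see~\cite{be,bg}. The most restrictive non-trivial growth condition is
\begin{equation}\label{gap}
n_{k+1}-n_k\in\{1,2\},\qquad k\ge1 .
\end{equation}
Aistleitner and Fukuyama~\cite{af1} found that under~\eqref{gap} the limsup in the LIL may be infinite. In~\cite{af2} they proved that, given $\Lambda>0$ and countably many real functions with
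\begin{equation}\label{f}
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\Var_{[0,1]}f<\infty,
\end{equation}
some sequence with~\eqref{gap} satisfies, for each of these functions,
$$
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^Nf(n_kx)\right|}{\sqrt{N\log\log N}}=\Lambda\|f\|\qquad\text{for almost all $x$}.
$$
Here $\|\cdot\|$ is the $L^2(0,1)$ norm. They also showed that every positive constant occurs in the LIL for $ND_N^*(x)$. Extending work of Aistleitner and Larcher~\cite{al}, Berkes, Fukuyama and Nishimura~\cite{bfn} then constructed sequences whose discrepancy has a prescribed limsup for any sufficiently smooth normalization between $\log N(\log\log N)^{1+\ve}$ and $\sqrt{N\log\log N}$. They treated trigonometric sums as well.

Less is known above the LIL. For every increasing sequence and almost all $x$ one has $ND_N^*(x)\ll\sqrt N(\log N)^{3/2+\ve}$ (Baker~\cite{ba}), and for a fixed $f$ one has $\sum_{k\le N}f(n_kx)\ll\sqrt{N\log N}(\log\log N)^{3/2+\ve}$ (Lewko and Radziwi\l\l~\cite{lr}, improving~\cite{abs}). Berkes and Philipp~\cite{bp} showed that $\sqrt{N\log N}$ can be exceeded, but their sequence grows rapidly. It was asked in~\cite{af2} how large the discrepancy can be for bounded gaps, and how large $\sum_{k\le N}\pm\cos2\pi kx$ can be for almost all $x$. We answer both questions by finding the whole range of normalizations for which the theorems of~\cite{af2} hold.

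A \emph{speed} is a positive, non-decreasing, unbounded function $\Psi$ on $\N$. It is \emph{regular} if $\Psi(N)/\log N$ is eventually non-decreasing. The relevant conditions are
\begin{equation}\label{K}
\sum_{N}\frac1{N\Psi(N)}<\infty,
\end{equation}
\begin{equation}\label{S}
\sum_{N}\frac1{\Psi(N)^2}=\infty,
\end{equation}
\begin{equation}\label{D}
\sum_{N}\frac{(\log\log N)^2}{\Psi(N)^2}=\infty .
\end{equation}
All sequences $(n_k)$ below are strictly increasing sequences of positive integers.

\begin{theorem}\label{th1}
Let $\Psi$ be a regular speed and $0<\Lambda<\infty$. There is a sequence with~\eqref{gap} such that, for almost all $x$,
$$
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^Nf(n_kx)\right|}{\Psi(N)}=\Lambda\|f\|\qquad\text{for all $f$ satisfying~\eqref{f}},
$$
if and only if~\eqref{K} and~\eqref{S} hold. If~\eqref{S} fails, then for every such $f$ and every sequence with $n_k=O(k)$ the limsup is $0$ for almost all $x$.
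\end{theorem}

The exceptional set in the first assertion does not depend on $f$, so the restriction to countable classes in~\cite{af2} is removed too. For the discrepancy the upper threshold is different.

\begin{theorem}\label{th2}
Let $\Psi$ be a regular speed and $0<\Lambda<\infty$. There is a sequence with~\eqref{gap} such that
$$
\limsup_{N\to\infty}\frac{ND_N^*(x)}{\Psi(N)}=\Lambda\qquad\text{for almost all $x$}
$$
if and only if~\eqref{K} and~\eqref{D} hold. For every sequence with $n_k=O(k)$ the limsup is almost everywhere $\infty$ if~\eqref{K} fails, and almost everywhere $0$ if~\eqref{D} fails.
\end{theorem}

For example, the speed $\sqrt{N\log N}(\log\log N)^\gamma$ occurs for sums exactly when $\gamma\le1/2$, and for the discrepancy exactly when $\gamma\le3/2$. Thus there is a sequence with gaps $1$ and $2$ for which
$$
\limsup_{N\to\infty}\frac{ND_N^*(x)}{\sqrt{N\log N}\,(\log\log N)^{3/2}}=1\qquad\text{for almost all $x$},
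$$
although for each fixed interval the counting error is $o\big(\sqrt{N\log N}(\log\log N)^{1/2+\ve}\big)$ almost everywhere. Another question in~\cite{af2} concerns bounds in terms of the largest frequency. Our proof shows that if~\eqref{D} fails, then $ND_N^*(x)=o(\Psi(n_N))$ almost everywhere for \emph{every} sequence, so the critical exponent is $3/2$ there as well.

Non-constant limsup functions are known in related problems; see for instance~\cite{fu}. For cosine sums we show that evenness is the only constraint.

\begin{theorem}\label{th3}
Let $\Psi$ be a speed satisfying~\eqref{S}, and let $\Lambda:\R\to[0,\infty]$ be measurable, even and $1$-periodic. There are a sequence with~\eqref{gap} and signs $a_k\in\{-1,1\}$ such that, for almost all $x$,
$$
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^N\cos2\pi n_kx\right|}{\Psi(N)}=\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^Na_k\cos2\pi kx\right|}{\Psi(N)}=\Lambda(x).
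$$
If~\eqref{S} fails, both limsups vanish almost everywhere for all such sequences and signs.
\end{theorem}

Regularity of $\Psi$ is used only to quote Khintchine's theorem (Lemma~\ref{khin}), which is also the origin of~\eqref{K}. The series in~\eqref{S} appears in~\cite{bp} for sequences of unrestricted growth. As in~\cite{af1,af2}, our sequences are random rather than explicit, and they are made of blocks which resonate with some values of $x$. The factor $\log\log N$ comes from G\'al's extremal sets for GCD sums~\cite{gal}. These sets are very sparse, and the main point of our construction is to pack many translated copies of such a structure into an interval with positive density.

We write $\mu$ for Lebesgue measure, $e(x)=e^{2\pi ix}$, and $\|x\|_\T$ for the distance from $x$ to the nearest integer. The letter $H$ runs over $1,2,4,\dots$, and $j\sim H$ means $H\le j<2H$. The letter $p$ denotes a prime.

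\section{The probabilistic model}\label{model}

For a finitely supported real sequence $b=(b_n)$ put
$$
S(b,f;x)=\sum_nb_nf(nx),\qquad\Delta(b;x)=\sup_{0\le a\le1}\Big|\sum_nb_n\big(\mathbf 1_{[0,a]}(\langle nx\rangle)-a\big)\Big|.
$$
If $b$ is the indicator of $\{n_1,\dots,n_N\}$, then $\Delta(b;x)=ND_N^*(x)$. Let $b^{\le M}$ be the restriction of $b$ to $n\le M$, and put
$$
S^*(b,f;x)=\max_M|S(b^{\le M},f;x)|,\qquad\Delta^*(b;x)=\max_M\Delta(b^{\le M};x).
$$
The quantities $|S|,S^*,\Delta,\Delta^*$ are seminorms in $b$. We omit $x$ when it is fixed.

In Sections~\ref{model}--\ref{blocks}, $K$ is a large integer, $K^{-1/5}\le\delta\le1$, and $I$ is an interval of $\lfloor\delta K^2\rfloor$ integers.

\subsection*{Packets} Let $y\ge2$, and let $\D$ be a non-empty set of integers in $[1,K^{1/10}]$ without prime factors greater than $y$. Let $n_0$ be an integer and $U$ an interval of at most $K$ integers, such that the numbers $n_0+dk$ with $d\in\D$, $k\in U$ are distinct and lie in $I$. The associated \emph{packet} is the random sequence $\beta$ given by
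$$
\beta_{n_0+dk}=\cos2\pi(\theta k+\phi),\qquad d\in\D,\ k\in U,
$$
and $\beta_n=0$ elsewhere, where $(\theta,\phi)$ is uniformly distributed on $[0,1)^2$. Its \emph{weight} is $K|\D|$. Packets are symmetrically distributed.

\subsection*{Blocks of the first kind} Let $g_0$ be a real trigonometric polynomial without constant term, with $|g_0|\le1$. Choose $R=\lfloor|I|/K\rfloor$ consecutive intervals $U_1,\dots,U_R\subset I$ of $K$ integers each. The block is $b=b^1+\dots+b^R$, where $b^\nu$ is supported on $U_\nu$ and
$$
b^\nu_n=s_\nu w_\nu\,g_0(\theta_\nu n+\phi_\nu),\qquad n\in U_\nu .
$$
Here the fair signs $s_\nu$ and the uniform variables $\theta_\nu,\phi_\nu$ are all independent, and $w_\nu\in[0,1]$ is a function of $(\theta_\nu,\phi_\nu)$ to be chosen later.

\subsection*{Blocks of the second kind} Let $K$ be prime, and put
$$
y=\lfloor(\log K)^{1/3}\rfloor,\qquad B=\prod_{p\le y}p^y=K^{o(1)},\qquad W=2BK .
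$$
Let $\G$ be the set of divisors of $B$. There are a set $\mathcal A\subset\{0,\dots,B-1\}$ and sets $\D_s\subset\G$, $s\in\mathcal A$, such that the translates $s+\D_s$ are disjoint and
\begin{equation}\label{pack}
|\D_s|\ge|\G|/2,\qquad\sum_{s\in\mathcal A}|\D_s|\ge B/2 .
\end{equation}
Indeed, as long as the union $E$ of the translates already chosen has fewer than $B/2$ elements, the average of $|(s+\G)\cap E|$ over $0\le s<B$ is less than $|\G|/2$. We can then add $(s+\G)\setminus E$ for a suitable new $s$.

For $s\in\mathcal A$, $d\in\D_s$, $0\le m<B$ and $0\le k'<K$ consider the numbers
$$
(sW+Km)+d(W+k')=(s+d)W+(Km+dk').
$$
They lie in $[0,4B^2K)$, and they are distinct. To see this, note that $0\le Km+dk'<W$, so the number determines $s+d$, and hence $s$ and $d$. Its residue modulo the prime $K>B$ then determines $k'$, and finally $m$ is determined. Thus the packets with data $n_0=sW+Km$, $\D=\D_s$, $U=[W,W+K)$ have disjoint supports. There are at most $B^2$ of them.

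We place $R=\lfloor|I|/(4B^2K)\rfloor$ consecutive translates of this pattern in $I$, and take all packets independent. Let $b^\nu$ be the sum of the packets in the $\nu$-th translate, and $b=b^1+\dots+b^R$. By~\eqref{pack} the total weight is $\gg\delta K^2$, and it is at most $\delta K^2$.

\medskip
In both cases $|b_n|\le1$. Informally, for a given $x$ some piece of the block resonates with probability about $\delta$, while two resonances have probability about $\delta^2$. A resonance has size about $K$ for the first kind and about $K\log\log K$ for the second. We shall use blocks with $\sum\delta_i=\infty$ and $\sum\delta_i^2<\infty$, round them to sets of integers, and delete these sets from $\N$.

Section~\ref{prel} collects some tools. Single blocks are studied in Section~\ref{blocks} and assembled in Section~\ref{seqs}. The upper bounds are proved in Section~\ref{max}, and the theorems in Section~\ref{proofs}.

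\section{Preliminaries}\label{prel}

Khintchine's theorem (see~\cite{dt}) states that for $n_k=k$ one has $ND_N^*(x)\ll\log N\cdot\psi(\log\log N)$ almost everywhere, provided that $\psi$ is positive and non-decreasing and $\sum1/\psi(n)<\infty$. Any such $\psi$ can be replaced by another one which is $o(\psi(u-1))$. This gives the following form.

\begin{lemma}\label{khin}
If $\Psi$ is a regular speed satisfying~\eqref{K}, then $\Delta^*(\mathbf 1_{[1,2N]};x)=o(\Psi(N))$ for almost all $x$.
\end{lemma}

\begin{lemma}[Koksma's inequality]\label{koksma}
If $f$ satisfies~\eqref{f}, then $|S(b,f;x)|\le(\Var f)\,\Delta(b;x)$.
\end{lemma}

\begin{lemma}[L\'evy's inequalities, {\cite[Proposition 2.3]{lt}}]\label{levy}
Let $X_1,\dots,X_R$ be independent symmetric random vectors and $|\cdot|$ a seminorm. Then both $\p(\max_\nu|X_\nu|>\lambda)$ and $\p(\max_\nu|X_1+\dots+X_\nu|>\lambda)$ are at most $2\p(|X_1+\dots+X_R|>\lambda)$.
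\end{lemma}

The next lemma is a form of Hoffmann-J\o rgensen's stopping time argument (cf.~\cite[Chapter 6]{lt}).

\begin{lemma}\label{one}
Let $b=b^1+\dots+b^R$, where the $b^\nu$ are independent symmetric random sequences supported on consecutive disjoint intervals. If $\p(\Delta(b)>\lambda)\le\rho$ and $\sum_\nu\p(\Delta^*(b^\nu)>\lambda)\le\rho$, then
$$
\p\Big(\min_\nu\Delta^*(b-b^\nu)>4\lambda\Big)\le9\rho^2 .
$$
\end{lemma}

\begin{proof}
Lemma~\ref{levy}, with the summands ordered cyclically from $b^\nu$, gives $\p(\Delta^*(b^\nu+\dots+b^R)>2\lambda)\le3\rho$ for every $\nu$. On the event in question there is a first $\nu$ with $\Delta^*(b^1+\dots+b^\nu)>2\lambda$, and for this $\nu$ we must have $\Delta^*(b^{\nu+1}+\dots+b^R)>2\lambda$. Sum over $\nu$ and use independence.
\end{proof}

We pass from $\Delta$ to exponential sums by means of
$$
Y_H(b;x,t)=\sum_{j\sim H}\frac1j\sum_nb_n\,e(j(nx-t)).
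$$

\begin{lemma}\label{fourier}
Let $b$ be supported on $L$ consecutive integers, with $|b_n|\le1$. If $\|hx\|_\T\ge L^{-3}$ for $1\le h\le L$, then $\Delta(b;x)\ll1+\sum_{H\le L^4}\sup_t|Y_H(b;x,t)|$.
\end{lemma}

\begin{proof}
Away from its jumps, a centered indicator is a difference of two translates of $\sum_{j\ge1}\sin(2\pi ju)/(\pi j)$. Truncating this series after at least $L^4$ terms gives an error $O(\min(1,L^{-4}\|u\|_\T^{-1}))$. For each $t$, at most one $n$ in the support has $\|nx-t\|_\T<L^{-3}/2$. So the total error is $O(1)$.
\end{proof}

Call $x$ \emph{$K$-good} if $\|hx\|_\T\ge K^{-1/10}/h$ for $1\le h\le K^9$. The other $x\in[0,1]$ form a set of measure $O(K^{-1/10}\log K)$. For $K$-good $x$, Lemma~\ref{fourier} applies with $L=K^2$.

If at most $K^9$ points $u_h$ are $\eta$-separated modulo $1$, and $U$ is an interval of at most $K$ integers, then
\begin{equation}\label{sep}
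\sum_h\min(K,\|u_h\|_\T^{-1})\ll K+\frac{\log K}\eta,\qquad\sum_{k\in U}\Big|\sum_h\gamma_he(ku_h)\Big|^2\le\Big(K+\frac1\eta\Big)\sum_h|\gamma_h|^2 .
\end{equation}
The first bound is elementary and the second is the large sieve. Similarly, for $K$-good $x$ and $H\le K^8$ we have $\sum_{j\sim H}\|jx\|_\T^{-1}\ll HK^{1/10}\log K$. Hence by Lemma~\ref{fourier}
\begin{equation}\label{kron}
\Delta^*(\mathbf 1_{I'};x)\ll K^{1/5}\qquad\text{for every interval $I'\subset I$}.
\end{equation}
We also use Nikolskii's inequality: for a trigonometric polynomial $T$ of degree at most $2H$ and fixed $r\ge1$,
\begin{equation}\label{nik}
\sup_t|T(t)|^r\ll H\int_0^1|T(t)|^r\,dt .
\end{equation}

The last two tools are needed only in Section~\ref{max}.

\begin{lemma}[Carleson--Hunt~\cite{hunt}]\label{ch}
We have $\big\|\max_M|\sum_{n\le M}b_ne(nx)|\big\|^2\ll\sum|b_n|^2$.
\end{lemma}

\begin{lemma}[Lacey--Li~\cite{ll}]\label{laceyli}
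Let $g$ be a Schwartz function on $\R^2$ whose Fourier transform is supported in $1/2\le|\xi|\le4$. Let $\Pi_v$ be the Fourier projection onto the half-plane $\xi\cdot v>0$. Then the set where $\sup_v|\Pi_vg|>\lambda$ has measure $O(\lambda^{-2}\|g\|_{L^2(\R^2)}^2)$.
\end{lemma}

In~\cite{ll} this is stated for the directional Hilbert transforms, composed with a smooth cutoff to one dyadic annulus. Our form follows by dilation and a finite partition of unity, since $\Pi_v$ is a linear combination of the identity and the Hilbert transform in direction $v$.

\section{Random blocks}\label{blocks}

We state five lemmas and then prove them. Throughout this section $x$ is $K$-good. The distributions of the random sequences do not depend on $x$. The implied constants, and the required size of $K$, do not depend on $x$, $\delta$ or $I$. In Lemmas~\ref{A} and~\ref{B} they may depend on $\ve$ and on the given function.

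\begin{lemma}\label{moment}
Every packet $\beta$ satisfies $\Delta^*(\beta)\ll K\log y$ and $\E\Delta^*(\beta)\ll|\D|(\log K)^2$. If $b$ is a sum of independent packets with disjoint supports and total weight at most $L\le K^2$, then $\E\Delta(b)^4\ll K^2L(\log y)^4$.
\end{lemma}

\begin{lemma}\label{A}
Let $0<\ve<1$, let $g$ be a real trigonometric polynomial without constant term with $\|g\|=1$, and put $A=K/\|g\|_\infty$. There is a block $b$ of the first kind with the following properties.
\begin{itemize}
\item[(i)] Outside an event of probability $O(\delta^2)$, we have $S^*(b,f)\le A(\|f\|+\ve)$ for all $f$ with~\eqref{f} and $\Var f\le1$.
\item[(ii)] With probability $\gg\delta$, we have $|S(b,g)|\ge A(1-\ve)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{B}
Let $0<\ve<1$, let $\Lambda\ge0$ be continuous, even and $1$-periodic, and put $A=K/(2+2\|\Lambda\|_\infty)$. There is a block $b$ of the first kind with the following properties.
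\begin{itemize}
\item[(i)] Outside an event of probability $O(\delta^2)$, we have $S^*(b,\cos2\pi\cdot)\le A(\Lambda(x)+\ve)$.
\item[(ii)] With probability $\gg\delta$, we have $|S(b,\cos2\pi\cdot)|\ge A(\Lambda(x)-\ve)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{C}
There are absolute constants $c_0,C_0>0$ such that, with $A=c_0K\log\log K$, the block $b$ of the second kind has the following properties.
\begin{itemize}
\item[(i)] Outside an event of probability $O(\delta^2)$, we have $\Delta^*(b)\le C_0A$.
\item[(ii)] With probability $\gg\delta$, we have $\Delta(b)\ge A$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{round}
For every non-random $b\in[-1,1]^I$ there is a random $\xi\in\{0,1\}^I$, without two adjacent ones, such that $\E\Delta^*(8\xi-b)^4\ll\delta^2K^4$ with an absolute constant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{moment}]
Fix $H\le K^8$. In a representation $h=jd$ with $j\sim H$ and $d\in\D$, the number $j$ is determined by $h$ and by the part of $j$ composed of primes $\le y$. There are $O(H^{1-1/(2\log y)})$ integers below $2H$ composed of such primes~\cite[Theorem III.5.1]{te}. So each $h$ has at most $r_H$ representations, where
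$$
r_H\ll\min\big(K^{1/10},H^{1-1/(2\log y)}\big).
$$
Put $\kappa_H=r_H/H+K^{-1/2}$, so that $\kappa_H\ll1$. The points $hx$ with $1\le h<2HK^{1/10}$ are $\eta$-separated, with $\eta^{-1}=2HK^{1/5}$. Summing the geometric series in $k$ and using~\eqref{sep}, we get for all $M$ and $t$
\begin{equation}\label{supY}
|Y_H(\beta^{\le M};x,t)|\le\frac1H\sum_\pm\sum_{j\sim H}\sum_{d\in\D}\min(K,\|jdx\pm\theta\|_\T^{-1})\ll K\kappa_H .
\end{equation}
The middle expression has expectation $O(|\D|\log K)$, and $\sum_{H\le K^8}\kappa_H\ll\log y$. With Lemma~\ref{fourier} this proves the two assertions about $\beta$.

Next we have
$$
Y_H(\beta;x,t)=\sum_{k\in U}\cos2\pi(\theta k+\phi)\sum_h\gamma_he(hkx),\qquad\gamma_h=\sum_{\substack{jd=h\\ j\sim H,\ d\in\D}}\frac{e(j(n_0x-t))}j .
$$
Here $|\gamma_h|\le r_H/H$ and $\sum|\gamma_h|\le|\D|$. The variables $\cos2\pi(\theta k+\phi)$ are orthogonal, so~\eqref{sep} gives
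\begin{equation}\label{varY}
\E|Y_H(\beta;x,t)|^2\ll\kappa_HK|\D| .
\end{equation}
Put $\tau_H=1$ for $H\le K^{4/5}$ and $\tau_H=K^{1/10}$ otherwise. Using the large sieve in the first case and the trivial bound in the second, we get
\begin{equation}\label{intY}
\int_0^1\E|Y_H(\beta;x,t)|^2dt=\sum_{j\sim H}\frac1{2j^2}\sum_{k\in U}\Big|\sum_{d\in\D}e(jdkx)\Big|^2\ll\frac{\tau_HK|\D|}H .
\end{equation}
Independent centered variables satisfy $\E|\sum Z_i|^4\ll(\sum\E|Z_i|^2)^2+\sum\E|Z_i|^4$. So~\eqref{supY} and~\eqref{varY} yield
$$
\E|Y_H(b;x,t)|^4\ll(L\kappa_H+K^2\kappa_H^2)\sum_\beta\E|Y_H(\beta;x,t)|^2 .
$$
By~\eqref{nik} and~\eqref{intY} it follows that
$$
\E\sup_t|Y_H(b;x,t)|^4\ll K^2L\kappa_H\tau_H\ll K^2L\big(H^{-1/(2\log y)}+K^{-2/5}\big).
$$
Take fourth roots, sum over $H\le K^8$, and apply Lemma~\ref{fourier}.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{A} and~\ref{B}]
Consider any block of the first kind. Conditionally on the $\theta_\nu,\phi_\nu$, the fourth moment of $\Delta(b)$ is convex and even in each $w_\nu$, so it does not decrease if all $w_\nu$ are replaced by $1$. Each harmonic $s_\nu\cos2\pi(l\theta_\nu n+l\phi_\nu+\alpha_l)$ of $g_0$ is distributed as a packet with $\D=\{1\}$ and $y=2$. Hence Lemma~\ref{moment} and Minkowski's inequality give $\E\Delta(b)^4\ll\delta K^4$. In the same way $\E\Delta((b^\nu)^{\le M})^4\ll K^3$ for each $M$.

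Fix a small $\eta>0$. Up to an error $\eta K/2$, the maximum defining $\Delta^*(b^\nu)$ may be taken over $O(1/\eta)$ values of $M$. Since $R\le\delta K$, Lemma~\ref{one} applies with $\lambda=\eta K$ and $\rho\ll\delta$. So outside an event of probability $O(\delta^2)$,
\begin{equation}\label{single}
\Delta^*(b-b^\nu)\le4\eta K\qquad\text{for some $\nu$}.
\end{equation}
Call $\nu$ \emph{tuned} if $\|\theta_\nu-x\|_\T\le\eta/K$ and $\|\theta_\nu n+\phi_\nu-nx\|_\T\le\eta$ for the first $n\in U_\nu$. The last inequality then holds with $2\eta$ for all $n\in U_\nu$. These are independent events of probability $4\eta^2/K$, so some $\nu$ is tuned with probability $\gg\delta$.

We take $\eta$ small in terms of the data. By~\eqref{single} and Lemma~\ref{koksma}, for (i) it suffices to prove the upper bound with $\ve/2$ for each single $b^\nu$. By Lemma~\ref{levy}, for (ii) it suffices to prove the lower bound with $\ve/2$ for a tuned $b^\nu$.

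For Lemma~\ref{A} take $g_0=g/\|g\|_\infty$, and let $w_\nu$ be the indicator of the event
$$
\sum_{n\in U_\nu}g(\theta_\nu n+\phi_\nu)^2\le(1+\ve/2)K .
$$
If $\Var f\le1$, then $|f|\le1$ and $\Var f^2\le2$. So Lemma~\ref{koksma} and~\eqref{kron} give $\sum_{n\in U_\nu}f(nx)^2=K\|f\|^2+O(K^{1/5})$, and the upper bound follows from the Cauchy--Schwarz inequality. If $\nu$ is tuned, then $g(\theta_\nu n+\phi_\nu)=g(nx)+O_g(\eta)$ on $U_\nu$, while $\sum_{n\in U_\nu}g(nx)^2=K+o(K)$. Hence $w_\nu=1$ and $|S(b^\nu,g)|\ge A(1-\ve/2)$.

For Lemma~\ref{B} take $g_0=\cos2\pi\cdot$ and $w_\nu=\Lambda(\theta_\nu)/(1+\|\Lambda\|_\infty)$. Then
$$
S^*(b^\nu,\cos2\pi\cdot)\le\frac{w_\nu}2\sum_\pm\min(K,\|\theta_\nu\pm x\|_\T^{-1}).
$$
As $x$ is $K$-good, at most one of $\|\theta_\nu\pm x\|_\T$ is below $K^{-1/2}$. If one is, then $\Lambda(\theta_\nu)=\Lambda(x)+o(1)$ by evenness and uniform continuity. In either case the right-hand side is at most $A(\Lambda(x)+o(1))$. For tuned $\nu$ we have $|S(b^\nu,\cos2\pi\cdot)|=A(\Lambda(x)+O_\Lambda(\eta)+o(1))$.
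\end{proof}

\begin{proof}[Proof of Lemma~\ref{C}]
Note that $\log y\asymp\log\log K$.

(i) Call a packet large if $\Delta^*(\beta)>K/B^2$. By Lemma~\ref{moment} this has probability at most $K^{-1+o(1)}$. If $b^\nu$ contains at most one large packet, the same lemma gives $\Delta^*(b^\nu)\le\lambda:=C_1K\log y$, with an absolute constant $C_1$. By independence,
$$
\sum_\nu\p(\Delta^*(b^\nu)>\lambda)\le RB^4K^{-2+o(1)}\le\delta^2 .
$$
Also $\p(\Delta(b)>\lambda)\ll\delta$ by Lemma~\ref{moment}. So Lemma~\ref{one} gives $\Delta^*(b)\le5\lambda$ outside an event of probability $O(\delta^2)$.

(ii) Let $\beta$ be one of the packets, with data $n_0$, $\D_s$ and $U=[W,W+K)$. The function
$$
f(u)=\sum_{1\le j<2y}\Big(1-\frac j{2y}\Big)\frac{\sin2\pi ju}{\pi j}
$$
is a Fej\'er mean of the sawtooth function, so all its translates have variation at most $2$. Applying Lemma~\ref{koksma} to $f(\cdot-n_0x)$, we get
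\begin{equation}\label{test}
2\Delta(\beta)\ge\sum_h\gamma_h\sum_{k\in U}\cos2\pi(\theta k+\phi)\sin2\pi hkx,\qquad\gamma_h=\sum_{\substack{jd=h\\ j<2y,\ d\in\D_s}}\frac{1-j/(2y)}{\pi j}.
\end{equation}
Here $0\le\gamma_h\ll\log y$, and $\gamma_h=0$ for $h\ge2yB$.

For a random $d\in\G$ the exponent of each prime $p\le y$ is uniform on $\{0,\dots,y\}$. So for $j\le y$ the proportion of $d\in\G$ with $jd\notin\G$ is at most $(\log_2y)/y\le1/4$. With~\eqref{pack} this gives $\sum_{h\in\G}\gamma_h\gg|\G|\log y$. Hence $\gamma_h\gg\log y$ for $\gg|\G|$ values $h\in\G$.

For such an $h$ let $E_h$ be the event
$$
\|\theta-hx\|_\T\le\frac1{200K},\qquad\|\theta W+\phi+\tfrac14-hWx\|_\T\le\frac1{200}.
$$
These events have probability $\gg1/K$, and they are disjoint because $x$ is $K$-good. On $E_h$ we have $|\cos2\pi(\theta k+\phi)-\sin2\pi hkx|\le1/10$ for all $k\in U$. Since $\|2hx\|_\T\ge K^{-1/5}$, the inner sum in~\eqref{test} belonging to $h$ is at least $K/3$. For every other $h'<2yB$ we have $\|\theta\pm h'x\|_\T\ge K^{-1/5}$, so all other terms together contribute $o(K)$.

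Thus $\p(\Delta(\beta)>A)\gg|\D_s|/K$ if $c_0$ is small enough. The total weight is $\gg\delta K^2$, so these probabilities add up to $\gg\delta$. By independence, with probability $\gg\delta$ some packet has $\Delta(\beta)>A$. Lemma~\ref{levy}, applied to the packets, gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Put $w_n=(1+b_n)/8\in[0,1/4]$ for $n\in I$. Set $\pi_n=0$ to the left of $I$, and $\pi_n=w_n/(1-\pi_{n-1})$ on $I$. By induction $\pi_n\le1/2$. Take independent $\{0,1\}$-valued variables $\eta_n$ with means $\pi_n$, and put $\xi_n=\eta_n(1-\eta_{n-1})$. There are no adjacent ones, and $\E\xi_n=w_n$. We have $8\xi-b=8(\xi-w)+\mathbf 1_I$, and the last term is covered by~\eqref{kron}.

Let $\zeta$ be the restriction of $\xi-w$ to the even or to the odd integers. Its entries are independent, centered and bounded by $1$. If the indices are ordered by the size of $\langle nx\rangle$, then $\Delta(\zeta)$ is at most twice the largest modulus of a partial sum. So Doob's inequality gives $\E\Delta(\zeta)^4\ll|I|^2$. Since $\Delta(\zeta^{\le M})$ is a submartingale in $M$, a second application gives $\E\Delta^*(\zeta)^4\ll|I|^2$.
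\end{proof}

\section{Random sequences}\label{seqs}

We first find places for the blocks.

\begin{lemma}\label{sched}
Let $\omega(N)$ be $1$ or $\log\log N$, let $\Psi$ be a speed with $\sum\omega(N)^2/\Psi(N)^2=\infty$, and let $0<\ve<1$. There are $c\in(0,1]$, integers $N_i$ and numbers $\delta_i\in(0,1]$ such that, with $\Psi_i=\Psi(N_i)$,
\begin{itemize}
\item[(a)] $\Psi(N)\le(1+\ve)\Psi_i$ for $N\le(1+c)N_i$;
\item[(b)] $N_{i+1}\ge2N_i$ and $\Psi_i\le\ve\Psi_{i+1}$;
\item[(c)] $\sum\delta_i=\infty$, $\sum\delta_i^2<\infty$, and $\Psi_i^{-1/10}\le\delta_i=o(N_i\omega(N_i)^2/\Psi_i^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t(N)=N\omega(N)^2/\Psi(N)^2$, so that $\sum_jt(2^j)=\infty$. Let $\mathcal J$ be the set of large $j$ with $t(2^{j+1})\ge t(2^j)/2$. Then $\sum_{j\in\mathcal J}t(2^{j+1})=\infty$, since otherwise each partial sum of $\sum t(2^j)$ would be at most a constant plus half of itself. For $j\in\mathcal J$ we have $\Psi(2^{j+1})\le3\Psi(2^j)$. Divide $[2^j,2^{j+1}]$ into $2^r$ equal parts, where $3^{2^{-r}}\le1+\ve$. The left endpoint $N(j)$ of one of these parts satisfies (a) with $c=2^{-r-1}$. Moreover $\sum_{j\in\mathcal J}t(N(j))=\infty$.

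Group the $j\in\mathcal J$ by the value of $\lfloor\log_2\Psi(N(j))\rfloor$. Each group is finite, and its contribution to the last series is at most a constant times its last term. Keep only the last member of each group. Among these keep every $a$-th one, where $a$ is large in terms of $\ve$, in a residue class for which the series still diverges. This gives numbers $N_i$ with (a), (b) and $\sum t(N_i)=\infty$.

Put $t_i=\min(1,t(N_i))$ and $\delta_i=t_i/(1+t_1+\dots+t_i)$. Then $\delta_i=o(t_i)$, and by the Abel--Dini theorem $\sum\delta_i=\infty$ and $\sum\delta_i^2<\infty$. Finally discard the $i$ with $\delta_i<\Psi_i^{-1/10}$. By (b) they contribute a finite amount to $\sum\delta_i$.
\end{proof}

The construction has stages $m=1,2,\dots$. At stage $m$ we put $\ve=2^{-m}$ and apply Lemma~\ref{sched}. There are three cases, one for each theorem.

\emph{Case 1.} Assume~\eqref{S}. Take $\omega=1$ and $q=1$, and use Lemma~\ref{A} with $g=g_m$. Here $(g_m)$ is a sequence of real trigonometric polynomials of mean $0$ and norm $1$, which is $L^2$-dense among such polynomials and in which each term is repeated infinitely often.

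\emph{Case 2.} Assume~\eqref{D}. Take $\omega(N)=\log\log N$ and $q=2^m$, and use Lemma~\ref{C}.

\emph{Case 3.} Assume~\eqref{S}. Take $\omega=1$ and $q=1$, and use Lemma~\ref{B} with a function $\Lambda_m$. Here the $\Lambda_m$ are continuous, non-negative, even and $1$-periodic, and they converge almost everywhere to the function $\Lambda$ of Theorem~\ref{th3}.

Fix $m$. Let $K_i$ be the least integer $K$ (the least prime in Case 2) for which the number $A$ of the relevant lemma is at least $8\Psi_i$, and denote this value of $A$ by $A_i$. As $i\to\infty$ we have
$$
A_i\sim8\Psi_i,\qquad K_i\ll\Psi_i,\qquad\delta_i\ge K_i^{-1/5},\qquad q\delta_iK_i^2=o(N_i).
$$
In Case 2 the last relation follows from (c) when $\Psi_i\ge\sqrt{N_i}$, because $K_i\asymp\Psi_i/\log\log\Psi_i$, and from $\delta_i\to0$ otherwise. Let $I_i$ be the interval of $\lfloor\delta_iK_i^2\rfloor$ integers starting at $\lceil(1+c/2)N_i/q\rceil$.

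At stage $m$ we retain only a finite stretch of consecutive indices $i$. We start it so late that the lemmas of Section~\ref{blocks} apply and the following conditions hold.
\begin{enumerate}
\item[(C1)] Property (b) also holds between the previous stage and this one, and $A_i\le8(1+\ve)\Psi_i$.
\item[(C2)] If $q\min I_i-1\le M\le q\max I_i$, then $N_i+L_i\le M\le(1+c)N_i$. Here $L_i$ is the total length of the intervals retained up to and including $I_i$, in all stages.
\item[(C3)] The set of $x\in[0,1]$ for which $qx$ is not $K_i$-good for some $i$ of this stage has measure at most $2^{-m}$.
\item[(C4)] The bounds $O(\delta_i^2)$ in part (i) of the relevant lemma add up to at most $2^{-m}$. So do the bounds $O(\delta_i^2)$ which Lemma~\ref{round} gives for $\p(\Delta^*(8\xi-b)>\ve\Psi_i)$.
\end{enumerate}
This is possible by (b), (c) and the relations above. Since $\sum\delta_i=\infty$, we can make the stretch so long that the lower bounds for the probabilities in part (ii) add up to at least $1$.

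Now number the retained indices of all stages consecutively, and write $q_i$ for the value of $q$ at the stage of $i$. Take independent blocks $b^{(i)}$ on $I_i$. By (C3), for almost all $x$ the number $q_ix$ is $K_i$-good for all large $i$. Fix such an $x$, and evaluate the $i$-th block at $q_ix$. By the Borel--Cantelli lemmas, almost surely (i) holds for all large $i$, and (ii) holds infinitely often within any prescribed infinite set of stages. By Fubini's theorem we can therefore fix a realization of the blocks for which the following holds for almost all $x$. In Case 1,
\begin{equation}\label{c1}
\limsup_{i\to\infty}\frac{S^*(b^{(i)},f;x)}{8\Psi_i}\le\|f\|\quad\text{for all $f$ with~\eqref{f}, with equality for each $g_m$}.
\end{equation}
In Case 3,
\begin{equation}\label{c3}
\limsup_{i\to\infty}\frac{S^*(b^{(i)},\cos2\pi\cdot\,;x)}{8\Psi_i}=\Lambda(x).
\end{equation}
In Case 2, the function $\limsup_i\Delta^*(b^{(i)};q_ix)/(8\Psi_i)$ lies in $[1,C_0]$. This measurable function is invariant under translation by every dyadic rational, so it is almost everywhere equal to a constant, which is at least $1$. We divide all blocks by this constant. Their entries stay in $[-1,1]$, and now
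\begin{equation}\label{c2}
\limsup_{i\to\infty}\frac{\Delta^*(b^{(i)};q_ix)}{8\Psi_i}=1\qquad\text{for almost all $x$}.
\end{equation}

Next we apply Lemma~\ref{round} to each $b^{(i)}$. By (C4), the Borel--Cantelli lemma and Fubini's theorem, there are realizations $\xi^{(i)}$ with
\begin{equation}\label{err}
\Delta^*(8\xi^{(i)}-b^{(i)};q_ix)=o(\Psi_i)\qquad\text{for almost all $x$}.
\end{equation}
Let $\xi$ be the indicator of the set $\bigcup_i\{q_in:\xi^{(i)}_n=1\}$, and let $(n_k)$ enumerate the complement of this set in $\N$. The set contains no two adjacent integers, so~\eqref{gap} holds. Put $N(M)=\#\{k:n_k\le M\}$, and note that $M\le2N(M)$.

\begin{lemma}\label{transfer}
For almost all $x$ and all $f$ satisfying~\eqref{f},
$$
\limsup_{M\to\infty}\frac{|S(\xi^{\le M},f;x)|}{\Psi(N(M))}=\limsup_{i\to\infty}\frac{S^*(b^{(i)},f;q_ix)}{8\Psi_i}.
$$
The same holds with $\Delta,\Delta^*$ in place of $|S|,S^*$, and also with $\Psi(M)$ in place of $\Psi(N(M))$.
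\end{lemma}

\begin{proof}
By~\eqref{err} and Lemma~\ref{koksma}, the right-hand side equals $\limsup\Gamma_i/\Psi_i$, where $\Gamma_i=S^*(\xi^{(i)},f;q_ix)$. For $M$ in the range of (C2), both $M$ and $N(M)$ lie in $[N_i,(1+c)N_i]$, so both denominators are $(1+o(1))\Psi_i$. Between these ranges the numerator is constant and the denominators do not decrease.

If $\Gamma_i=O(\Psi_i)$, then the blocks before the $i$-th contribute $O(\Psi_{i-1})=o(\Psi_i)$, and the formula follows. Otherwise both sides are infinite, because $\Gamma_i$ is the modulus of a difference of two values $S(\xi^{\le M},f;x)$ with $M$ in the $i$-th range. The proof for $\Delta$ is the same.
\end{proof}

\section{Maximal inequalities}\label{max}

In this section $N$ is large, $b$ is supported on $[1,N]$, and $|b_n|\le1$. All implied constants are absolute.

\begin{lemma}\label{maxf}
If $f$ satisfies~\eqref{f} and $\Var f\le1$, then $\mu\{x\in[0,1]:S^*(b,f;x)>\lambda\}\ll N/\lambda^2$ for all $\lambda>0$.
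\end{lemma}

\begin{lemma}\label{maxd}
We have $\|\Delta^*(b;\cdot)\|\ll\sqrt N\log\log N$.
\end{lemma}

Lemma~\ref{C} with $\delta=1$ shows that Lemma~\ref{maxd} is sharp.

\begin{proof}[Proof of Lemma~\ref{maxf}]
Put $f_H(u)=\sum_{j\sim H}\hat f(j)e(ju)$, where $|\hat f(j)|\le1/j$. Then $S^*(b,f)\le2\sum_HS^*(b,f_H)$ almost everywhere. It suffices to prove
\begin{equation}\label{weakH}
\mu\{S^*(b,f_H)>\lambda\}\ll NH^{-1/2}\lambda^{-2},
\end{equation}
since we can use this at a small multiple of the level $\lambda H^{-1/8}$ and sum over $H$.

The equation $jn=j'n'$ with $j,j'\sim H$ and $1\le n,n'\le N$ has at most
$$
\sum_{j,j'\sim H}\frac{N\gcd(j,j')}H\ll NH\log2H
$$
solutions. So for any family of disjoint intervals $I'$ we have $\sum_{I'}\|S(b\mathbf 1_{I'},f_H)\|^2\ll NH^{-1}\log2H$. Put $w=\lceil N/H^2\rceil$. The multiples of $w$ cut $[1,N]$ into at most $H^2$ pieces. The dyadic argument of Rademacher and Menshov therefore gives
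$$
\Big\|\max_{M:\,w\mid M}|S(b^{\le M},f_H)|\Big\|^2\ll NH^{-1}(\log2H)^3 .
$$
This proves~\eqref{weakH} if $w=1$. Otherwise $w\le2N/H^2$, and by Lemma~\ref{ch} and the triangle inequality the maximum over $M\le4Hw$ has squared norm $\ll Hw\ll N/H$.

It remains to treat the pieces $(n_0,n_0+w]$ with $4Hw\le n_0<N$ and $w\mid n_0$. Put
$$
T_M(x,t)=\sum_{n=1}^Mb_{n_0+n}f_H(nx+t),\qquad G=\max_{M\le w}|T_M| .
$$
The frequencies $(jn,j)$ are distinct, so $\iint|T_w|^2\le w/H$. Let $\chi$ be a Schwartz function with compactly supported Fourier transform and $|\chi|\ge1$ on $[0,1]^2$. For small $\ve$, Lemma~\ref{laceyli} applies to $T_w(x/(Hw),t/H)\chi(\ve x,\ve t)$. Projecting this function onto the half-plane $\xi_1<(M+\frac12)\xi_2/w$ replaces $T_w$ by $T_M$. Letting $\ve\to0$, we find that
\begin{equation}\label{weakG}
\text{the set $\{(x,t)\in[0,1]^2:G(x,t)>\lambda\}$ has measure $\ll w/(H\lambda^2)$}.
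\end{equation}

We need this on the line $t=n_0x$. Let $\mathcal F_r$ be the Fej\'er kernel of degree $r-1$. Convolution in $x$ with $2\mathcal F_{4Hw}-\mathcal F_{2Hw}$ reproduces each $T_M$. So with $\mathcal K=2\mathcal F_{4Hw}+\mathcal F_{2Hw}$,
$$
G(x,n_0x)\le\mathcal RG(x):=\int_0^1\mathcal K(x-u)G(u,n_0x)\,du .
$$
The positive operator $\mathcal R$ has norm $3$ from $L^\infty(\T^2)$ to $L^\infty(\T)$. It also has norm $3$ from $L^1(\T^2)$ to $L^1(\T)$, because $\mathcal K$ has degree less than $n_0$, so that its average over any $n_0$ equally spaced points is $3$. With~\eqref{weakG} we obtain
$$
\mu\{x:G(x,n_0x)>\lambda\}\le\frac6\lambda\iint_{G>\lambda/6}G\ll\frac w{H\lambda^2}.
$$
Summing over the at most $N/w$ pieces completes the proof of~\eqref{weakH}.
\end{proof}

In the next proof the separation of small and large prime factors follows an idea of~\cite{lr}. The extraction of one prime factor is modeled on the treatment of exponential sums with multiplicative coefficients~\cite{mv}, and~\eqref{restr} is a simple case of the restriction estimates for sifted sets (cf.~\cite{gt}).

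\begin{proof}[Proof of Lemma~\ref{maxd}]
Put $Q_M(x)=N^{-1/2}\sum_{n\le M}b_ne(nx)$. For a set $J$ of integers $j\sim H$ let
$$
\mathcal M(J)=\Big\|\max_M\sup_t\Big|\sum_{j\in J}Q_M(jx)\frac{e(-jt)}j\Big|\Big\| .
$$
The hypothesis of Lemma~\ref{fourier} with $L=N$ fails on a set of measure at most $2N^{-2}$, and there we use $\Delta^*\le N$. So it suffices to show that $\sum_{H\le N^4}\mathcal M(\{j\sim H\})\ll\log\log N$.

\emph{Step 1: a reduction.} By Lemma~\ref{ch} we have $\mathcal M(J)\ll\sum_{j\in J}1/j$. We may therefore discard any set of $j$ whose reciprocals add up to $O(\log\log N)$. In particular we may assume that $H$ is large.

Put $Y=(\log N)^2$ and write $j=j_1j_2$, where $j_1$ contains the prime factors $\le Y$ and $j_2$ the others. We discard the $j$ with $j_2\le j_1$. By Mertens' estimates their reciprocals add up to
$$
\ll\sum_{j_1}\frac1{j_1}\Big(1+\frac{\log j_1}{\log Y}\Big)=\prod_{p\le Y}\Big(1-\frac1p\Big)^{-1}\Big(1+\frac1{\log Y}\sum_{p\le Y}\frac{\log p}{p-1}\Big)\ll\log Y .
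$$
Put $z=H^{1/30}$. We also discard the $j\sim H$ without a prime factor $\le z$. By the upper bound sieve there are $O(H/\log H)$ of them, and $\sum_{2\le H\le N^4}1/\log H\ll\log\log N$.

For $p\le z$ let $J_p$ be the set of remaining $j\sim H$ whose largest prime factor not exceeding $z$ is $p$. Fix $P\in\{1,2,4,\dots\}$ with $P<z$. From now on $p$ runs over the primes with $P<p\le\min(2P,z)$. Put $J=\bigcup_pJ_p$ and $\alpha=\log(2P)/\log H$. We shall prove
\begin{equation}\label{goal}
\mathcal M(J)\ll\alpha P^{-1/144}+H^{-1/8}.
\end{equation}
The sum of the right-hand side over $P$ is $O(1/\log H)$, so this proves the lemma. Note that $p\le N$ and $H^{-1/8}\ll\alpha p^{-3}$.

\emph{Step 2: equidistribution.} Let $u$ be a $1$-periodic function with values in a finite-dimensional Hilbert space, with mean $\bar u$ and Lipschitz constant at most $N^3$. We claim that for every $J'\subset J$,
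\begin{equation}\label{equi}
\Big\|\sum_{j\in J'}\big(u(jx)-\bar u\big)\Big\|\ll H^{7/8}(\|u\|+N^{-1}).
\end{equation}
Let $v$ be the Fej\'er mean of order $N^6$ of $u-\bar u$. It approximates $u-\bar u$ uniformly to within $O(N^{-2})$, which is an acceptable error. The frequencies $h$ of $\sum_{j\in J'}v(jx)$ satisfy $0<|h|\le2N^{10}$, so each has $O(\log N)$ prime factors. Every $j\in J$ has $j_2\ge\sqrt H$. Hence the number of $j\in J$ dividing $h$ is at most
$$
\sum_{j_2\mid h,\ j_2\ge\sqrt H}\frac{2H}{j_2}\le2H^{3/4}\sum_{j_2\mid h}j_2^{-1/2}\le2H^{3/4}\Big(1-\frac1{\log N}\Big)^{-O(\log N)}\ll H^{3/4}.
$$
By Parseval's identity and the Cauchy--Schwarz inequality, $\|\sum_{j\in J'}v(jx)\|^2\ll H^{3/4}|J'|\|v\|^2$. This gives~\eqref{equi}.

\emph{Step 3: sieve bounds.} Let $\mathcal S$ be the set of positive integers without prime factors in $(2P,z]$. Then $J\subset\mathcal S$ and $J_p\subset p\mathcal S$. By the upper bound sieve~\cite[Theorem 2.2]{hr}, each residue class modulo $p$ contains $O(\alpha H/p)$ elements of $J$. By the same theorem, for $H/z\le X\le2H$ and $h\ge1$,
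$$
\#\{n\le X:n,\,n+h\in\mathcal S\}\ll\alpha^2Xh/\varphi(h).
$$
Since $(h/\varphi(h))^2$ has bounded mean, the polynomial $Z(t)=\sum_{j\in\mathcal S,\,j\le X}e(jt)$ satisfies $\|Z\|_4^4\ll X^2+\alpha^4X^3\ll\alpha^4X^3$. Young's inequality gives
$$
\sum_{j\in\mathcal S,\,j\le X}|\hat g(j)|^2=\int_0^1(Z*g)\,\bar g\le\|Z\|_4\|g\|_{8/7}^2,
$$
and by duality
\begin{equation}\label{restr}
\Big\|\sum_{j\in\mathcal S,\,j\le X}c_je(jt)\Big\|_8^2\ll\alpha X^{3/4}\sum|c_j|^2 .
\end{equation}
Fix $M$, write $Q=Q_M$, and put
$$
F_p(x,t)=\sum_{j\in J_p}Q(jx)\frac{e(-jt)}j,\qquad F=\sum_pF_p .
$$
Let $\sigma(x)$ and $\sigma_p(x)$ be the $L^8$ norms in $t$ of $F$ and $F_p$. Since $\|Q\|\le1$, \eqref{restr} yields
\begin{equation}\label{sigma}
\|\sigma\|\ll\alpha H^{-1/8},\qquad\|\sigma_p\|\ll\alpha H^{-1/8}p^{-7/8}.
\end{equation}

\emph{Step 4: averaging over translates.} Let $\mathbb A_p$ denote the average over the $p^2$ translations $(x,t)\mapsto(x+k/p,t+l/p)$, and put $v_p(x)=\sup_t\mathbb A_p(|F|^2)(x,t)$. We claim that
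\begin{equation}\label{vp}
\int_0^1v_p(x)\,dx\ll\alpha^2p^{-2}.
\end{equation}
Let $\mathbf Q(x)\in\mathbb C^p$ be the vector whose $r$-th entry is the part of $Q(x)$ with frequencies congruent to $r$ modulo $p$. Then $\|\mathbf Q\|\le1$. The matrix $\int\mathbf Q\mathbf Q^*$ is diagonal, and its entries are at most $2/p$ because $|b_n|\le1$.

The above translation multiplies the terms of $F$ with $n\equiv r$ and $j\equiv a\pmod p$ by $e(a(rk-l)/p)$. These characters of $(k,l)$ are trivial for $a=0$, and they are distinct and non-trivial for $a\ne0$. Hence, with $J(a)=\{j\in J:j\equiv a\pmod p\}$,
$$
\mathbb A_p(|F|^2)=\Big|\sum_{j\in J(0)}Q(jx)\frac{e(-jt)}j\Big|^2+\sum_{a=1}^{p-1}\Big|\sum_{j\in J(a)}\mathbf Q(jx)\frac{e(-jt)}j\Big|^2 .
$$
By the triangle inequality the first term contributes $O(\alpha^2p^{-2})$ to~\eqref{vp}. It remains to show that each $a\ne0$ contributes $O(\alpha^2p^{-3})$.

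Put $V=\mathbf Q\min(1,p/|\mathbf Q|)$ and $u=|\mathbf Q-V|$. Then $\|u\|\le1$, and $\bar u\le1/p$ because $u\le|\mathbf Q|^2/p$. The matrix function $VV^*$, with the Hilbert--Schmidt norm, has $L^2$ norm at most $p$. Its mean has operator norm at most $2/p$, since $0\le VV^*\le\mathbf Q\mathbf Q^*$. Both $u$ and $VV^*$ have Lipschitz constant $O(pN^{3/2})$, so~\eqref{equi} applies to them. For $u$ it gives
$$
\Big\|\sum_{j\in J(a)}\frac{u(jx)}j\Big\|\ll\alpha p^{-2}+H^{-1/8}\ll\alpha p^{-2},
$$
which takes care of $\mathbf Q-V$. For $V$ we use, uniformly in $t$,
$$
\Big|\sum_{j\in J(a)}V(jx)\frac{e(-jt)}j\Big|^2\le\Big(\sum_{j\in J(a)}\frac1{j^2}\Big)\Big\|\sum_{j\in J(a)}V(jx)V(jx)^*\Big\|_{\rm op}.
$$
By~\eqref{equi} the integral of the right-hand side is
$$
\ll\frac\alpha{pH}\Big(\frac{\alpha H}{p^2}+pH^{7/8}\Big)\ll\alpha^2p^{-3}.
$$
This proves~\eqref{vp}.

\emph{Step 5: the supremum over $t$.} Put $\tilde F=F/\sigma$, with the convention $0/0=0$. Since $F_p$ is invariant under the translations defining $\mathbb A_p$,
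$$
\iint\frac{|F|^9}{\sigma^7}\le\sum_p\iint|F_p|\,|F|\,|\tilde F|^7=\sum_p\iint|F_p|\,\mathbb A_p\big(|F||\tilde F|^7\big).
$$
Comparing the $\ell^8$ and $\ell^2$ norms on $p^2$ points gives $(\mathbb A_p|F|^8)^{1/8}\le p^{3/4}v_p^{1/2}$. So by H\"older's inequality
$$
\mathbb A_p\big(|F||\tilde F|^7\big)\le p^{3/4}v_p^{1/2}\big(\mathbb A_p|\tilde F|^8\big)^{7/8}.
$$
For every $x$ we have $\int_0^1\mathbb A_p|\tilde F|^8\,dt\le1$. H\"older's inequality in $t$, followed by~\eqref{sigma} and~\eqref{vp}, now gives
$$
\iint\frac{|F|^9}{\sigma^7}\le\sum_pp^{3/4}\int_0^1v_p^{1/2}\sigma_p\,dx\ll\alpha^2H^{-1/8}\sum_pp^{-9/8}\ll\alpha^2H^{-1/8}P^{-1/8}.
$$
Let $F^\sharp(x)=\sup_t|F(x,t)|$. By H\"older's inequality, \eqref{nik} and~\eqref{sigma},
\begin{equation}\label{fixedM}
\|F^\sharp\|^2\le\Big(\int_0^1\frac{(F^\sharp)^9}{\sigma^7}\Big)^{2/9}\Big(\int_0^1\sigma^2\Big)^{7/9}\ll\alpha^2\big(H^{7/8}P^{-1/8}\big)^{2/9}H^{-7/36}=\alpha^2P^{-1/36}.
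\end{equation}

\emph{Step 6: the maximum over $M$.} Cut $[1,N]$ into $R=\lceil P^{1/72}\rceil$ intervals of length $O(N/R)$. By~\eqref{fixedM}, the maximum over their endpoints contributes $\ll\sqrt R\,\alpha P^{-1/72}\ll\alpha P^{-1/144}$ to $\mathcal M(J)$. Let $u_s(x)$ be the largest modulus of a partial sum of $N^{-1/2}b_ne(nx)$ within the $s$-th interval. Then $\bar u_s\le\|u_s\|\ll R^{-1/2}$ by Lemma~\ref{ch}. The error made by moving $M$ to the preceding endpoint is at most
$$
\max_s\frac1H\sum_{j\in J}u_s(jx)\le\frac{|J|}H\max_s\bar u_s+\frac1H\Big(\sum_s\Big|\sum_{j\in J}\big(u_s(jx)-\bar u_s\big)\Big|^2\Big)^{1/2}.
$$
By~\eqref{equi} this has norm $\ll\alpha R^{-1/2}+H^{-1/8}$. Thus~\eqref{goal} holds.
\end{proof}

\section{Proof of the theorems}\label{proofs}

In Theorems~\ref{th1} and~\ref{th2} we may assume $\Lambda=1$, replacing $\Psi$ by $\Lambda\Psi$.

\emph{Existence.} Take the sequence of Section~\ref{seqs} in the corresponding case. The indicator of $\{n_1,\dots,n_{N(M)}\}$ is $\mathbf 1_{[1,M]}-\xi^{\le M}$, and $N(M)$ takes every positive integer value. Under~\eqref{K}, Lemmas~\ref{khin} and~\ref{koksma} show that for almost all $x$ the term $\mathbf 1_{[1,M]}$ contributes $o(\Psi(N(M)))$, both to the discrepancy and to the sums for all $f$. So the existence part of Theorem~\ref{th2} follows from Lemma~\ref{transfer} and~\eqref{c2}.

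By Lemma~\ref{transfer} and~\eqref{c1}, for almost all $x$ the limsup in Theorem~\ref{th1} is a seminorm in $f$ which is at most $\|f\|$ and equals $1$ at every $g_m$. It is therefore continuous in the $L^2$ norm, and by density it equals $\|f\|$ for all $f$.

In Theorem~\ref{th3} the sums $\sum_{n\le M}\cos2\pi nx$ are bounded for non-integral $x$. So the assertion about $(n_k)$ follows from Lemma~\ref{transfer} and~\eqref{c3}. For the signs, carry out the construction with $\Lambda/2$, put $a_n=1-2\xi_n$, and use Lemma~\ref{transfer} with the denominator $\Psi(M)$.

\emph{The upper thresholds.} Let $n_k\le Ck$ with $C\in\N$, and let $b$ be the indicator of $\{n_k\}\cap[1,C2^{j+1}]$. By Lemma~\ref{maxd},
$$
\mu\Big\{x\in[0,1]:\max_{N\le2^{j+1}}ND_N^*(x)>\ve\Psi(2^j)\Big\}\ll_{C,\ve}\frac{2^j(\log j)^2}{\Psi(2^j)^2}.
$$
If~\eqref{D} fails, this is summable in $j$. The Borel--Cantelli lemma then gives $ND_N^*(x)=o(\Psi(N))$ almost everywhere. For an arbitrary sequence, grouping the $N$ by $2^j\le n_N<2^{j+1}$ gives the bound $o(\Psi(n_N))$ mentioned in the introduction. If~\eqref{S} fails, the same argument with Lemma~\ref{maxf} proves the last assertions of Theorems~\ref{th1} and~\ref{th3}.

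\emph{The lower threshold.} Suppose that~\eqref{K} fails and $n_k\le Ck$. Let $x$ be irrational, with partial quotients $a_m(x)$ and convergent denominators $q_m(x)$, and put $N=\lfloor q_{m+1}(x)/(4C)\rfloor$. Then $\|q_m(x)n_kx\|_\T\le1/4$ for $k\le N$. So the points $\langle n_kx\rangle$ with $k\le N$ avoid an interval of length $1/(2q_m(x))$, and $ND_N^*(x)\gg_Ca_{m+1}(x)$ for large $m$.

By L\'evy's theorem on the growth of the denominators, for almost all $x$ we have $N\le4^m$ eventually. Since $\sum_m1/\Psi(4^m)=\infty$, the Borel--Bernstein theorem gives $\limsup a_{m+1}(x)/\Psi(4^m)=\infty$ almost everywhere (for both results see~\cite{kh}). Hence $\limsup ND_N^*(x)/\Psi(N)=\infty$ almost everywhere. This completes the proof of Theorem~\ref{th2}.

Finally, the functions satisfying~\eqref{f} form a Banach space with norm $\Var f$. If for some $x$ the limsup in Theorem~\ref{th1} is finite for all $f$, then the uniform boundedness principle gives $ND_N^*(x)=O(\Psi(N))$. So~\eqref{K} is necessary in Theorem~\ref{th1} as well. \qed

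\end{document}
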